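\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{tcolorbox}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\textnormal{cost}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\tsigma}{\widetilde{\sigma}}
\newcommand{\msc}{m_{\mathrm{sc}}}

\title{Fault Tolerant Coresets from a Single Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coreset is a short weighted list of points that reproduces the cost of every
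solution on a large dataset, up to a factor $1\pm\eps$. Prabhu, Schwiegelshohn
and Shyam recently proved that sensitivity sampling needs only $O(fT/\eps)$
extra samples to survive $f$ adversarial changes to this list, where $T$ is the
total sensitivity. We give a simpler proof of their theorem, with the same
sample size, error bound and oracle. Our decoder deletes entries while their
estimated sensitivity exceeds a fixed threshold. It never deletes an intact
entry, and the theorem can be read off from this invariant and the stopping
condition. The proof has no case distinction and uses no external result.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many problems in data analysis, such as $k$-means and regression, ask for a
solution $S$ minimizing a sum of nonnegative losses over a dataset $P$,
\[
  \cost(P,S):=\sum_{p\in P}\ell_p(S).
\]
When $P$ is large, it pays to replace it by an \emph{$\eps$-coreset}, a small
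weighted set $\Omega$ whose cost is within a factor $1\pm\eps$ of $\cost(P,S)$
for all $S$ at once. A standard way to find one is \emph{sensitivity sampling}
\cite{LS10,FL11}, which draws each point with probability proportional to the
largest share of the cost that it can carry.

\citet{PSS26} asked what can be saved if an adversary rewrites the locations and
weights of $f$ entries of $\Omega$ after it has been built. They showed that a
slightly larger sample can be repaired, without access to $P$, by deleting an
entry of largest sensitivity $f$ times in a row. This rule may delete intact
entries, and their proof is organized around that event: it pays for the lost
entries, and it uses the first such loss to control the faults that remain.
This suggests a question.

\begin{tcolorbox}
Is there a decoder that never deletes an intact entry, and does it have a
simpler analysis?
\end{tcolorbox}

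\subsection{Our Contributions}
\label{sec:contributions}

The answer to both parts is yes. We obtain a short proof of the main theorem of
\cite{PSS26}. Below, $T$ is the total sensitivity of $P$, and $\msc(\eps)$ is
the number of samples that sensitivity sampling needs in the absence of faults.

\begin{theorem}[{\cite[Theorem~3.1]{PSS26}}]
\label{thm:intro}
Suppose that sensitivities in weighted sets can be approximated efficiently
within a factor $\alpha$. Let $\eps\in(0,1/10)$ and $f\ge1$. There is an
efficient decoder, which only deletes entries, such that a sensitivity sample of
size
\[
  \msc(\eps)+\frac{\alpha fT}{\eps}
\]
has the following property with constant probability: whichever $f$ of its
entries are corrupted, the decoder returns a $6\eps$-coreset for $P$.
\end{theorem}

The proof is in Section~\ref{sec:framework}. It works for all $\eps\le1/4$, and
equally for sampling by upper bounds on the sensitivities. It also shows that
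every intact entry is kept. In particular, a summary that was not attacked is
returned unchanged.

\subsection{Technical Overview}
\label{sec:overview}

Call an entry of the corrupted summary \emph{intact} if the adversary left it
alone, and let $G$ be the set of intact entries.

\paragraph{Faults cannot make an intact entry look suspicious.}
Each sample carries at most a $T/m$ share of any cost, where $m$ is the sample
size. So $G$, which misses at most $f$ samples, is still a good coreset, and all
sensitivities within $G$ are below a threshold $\tau$ that we know in advance.
Adding corrupted entries to $G$ increases all costs, and therefore can only
\emph{lower} these sensitivities.

\paragraph{A Threshold Decoder.}
We delete entries whose estimated sensitivity exceeds $\tau$ until there are
none. No entry of $G$ ever qualifies, which gives the lower bound on the cost of
the output. At the end no entry qualifies at all, so the surviving faults carry
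at most an $\alpha f\tau$ share of any cost. This gives the upper bound.

\paragraph{Comparison with the original proof.}
The proof in \cite{PSS26}, the only earlier one that we know of, is elementary
too. We keep two of its ingredients: the $T/m$ bound for one sample, and the
summation of $f$ small shares. The following steps disappear:
\begin{enumerate}
\item bounding the cost of the intact entries lost along the sequence of
      intermediate summaries;
\item distinguishing whether or not a corrupted entry survives;
\item finding, by pigeonhole, the first deletion of an intact entry;
\item transferring a sensitivity bound from that entry to the corrupted ones
      through the greedy rule;
\item carrying the resulting estimate forward to the output.
\end{enumerate}
They are replaced by Lemma~\ref{lem:peeling}, a deterministic statement that
does not mention $P$, $\eps$ or sampling.

\paragraph{Further comments and limitations.}
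Our threshold depends on the parameters $\eps$, $\alpha$ and $f$, whereas the
greedy rule of \cite{PSS26} needs only $f$. The guarantee for their rule follows
from ours in a few lines (Appendix~\ref{app:greedy}). We do not revisit their
lower bound or their results on computing $k$-means sensitivities.

\subsection{Related Work}
\label{sec:related}

\paragraph{Peeling and outlier removal.}
Deleting elements that violate a monotone threshold condition is an old idea.
It computes the cores of a graph \cite{Seidman83}, and \citet{BZ02} treat it for
general monotone functions. For quadratic losses it is the outlier removal
procedure of \citet{DV04}. Closest to our argument is the work of \citet{BHS23}
on private covariance estimation. They show that threshold peeling by leverage
scores retains every outlier-free subset (their Lemmas~6 and~26), and that such
a subset stays outlier-free, at a slightly larger threshold, when one point is
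removed. The first half of Lemma~\ref{lem:peeling} is the same monotonicity
argument, for general losses and approximate scores. Our contribution is to
observe that it applies to the intact part of a corrupted coreset and thereby
proves Theorem~\ref{thm:intro}.

\paragraph{Coresets.}
Sensitivity sampling is due to \citet{LS10} and was developed by \citet{FL11}.
The fault model, and the idea of decoding by recomputed sensitivities, come from
\cite{PSS26}. For $k$-means, where $T=O(k)$, that paper also proves that
$\Omega(fk/\eps)$ entries are necessary if the summary consists of input points
and the decoder can only delete. Appendix~\ref{app:splitting} uses the standard
device of splitting a point into equal copies to flatten sensitivities; see, for
example, \cite{WY23}.

\section{Model and Preliminaries}
\label{sec:preliminaries}

We work in the model of \cite{PSS26}. Every point $q$ of an ambient domain has a
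loss function $\ell_q:\mathcal S\to\mathbb R_{\ge0}$ on a solution space
$\mathcal S$. An \emph{entry} $x=(q,w)$ is a point with a weight $w\ge0$, and
$\cost(x,S):=w\,\ell_q(S)$. For a finite multiset $Q$ of entries,
$\cost(Q,S):=\sum_{x\in Q}\cost(x,S)$. Repeated entries count as distinct, and
the input $P$ has unit weights. We call $Q$ an \emph{$\eps$-coreset} if
$|\cost(Q,S)-\cost(P,S)|\le\eps\,\cost(P,S)$ for all $S\in\mathcal S$.

\paragraph{Sensitivities.}
The \emph{sensitivity} $\sigma_Q(x)$ of $x\in Q$ is the least number $s\ge0$
with
\[
  \cost(x,S)\le s\cdot\cost(Q,S)\qquad\text{for all }S\in\mathcal S.
\]
This is the usual supremum of ratios. As in \cite{PSS26}, the decoder has an
efficient oracle that, given $Q$ and $x\in Q$, returns a value $\tsigma_Q(x)$
with $\sigma_Q(x)/\alpha\le\tsigma_Q(x)\le\sigma_Q(x)$, for a fixed
$\alpha\ge1$.

\paragraph{Sampling.}
Fix scores $s(p)\ge\sigma_P(p)$ with sum $T>0$. The choice $s=\sigma_P$ makes
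$T$ the total sensitivity. A \emph{sensitivity sample} of size $m$ consists of
$m$ independent draws from $P$, where $p$ is drawn with probability $s(p)/T$ and
receives weight $T/(m\,s(p))$. We write $\msc(\eps)$ for a size from which on
such a sample is an $\eps$-coreset with constant probability.

\paragraph{Faults and decoding.}
An \emph{$f$-fault corruption} $\tOmega$ of $\Omega$ results from replacing at
most $f$ entries by arbitrary ones. The other entries are \emph{intact}. A
\emph{filtering decoder} sees $\tOmega$, but neither $P$ nor $\Omega$, and
returns a submultiset of $\tOmega$ with the weights unchanged.

\begin{definition}
An $\eps$-coreset $\Omega$ with a filtering decoder is \emph{$f$-fault-tolerant}
if the decoder turns every $f$-fault corruption of $\Omega$ into an
$\eps$-coreset. For a random $\Omega$, we ask that all this hold with constant
probability.
\end{definition}

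\section{Fault Tolerance by Threshold Peeling}
\label{sec:framework}

We prove the following deterministic form of Theorem~\ref{thm:intro}.

\begin{theorem}[Threshold decoding]
\label{thm:main}
Let $\eps\in(0,1/4]$ and $f\ge1$. Let $\Omega$ be a sensitivity sample of size
$m\ge\alpha fT/\eps$ that is an $\eps$-coreset. On any $f$-fault corruption of
$\Omega$, Algorithm~\ref{alg:dec} with $\tau=2\eps/(\alpha f)$ keeps all intact
entries, makes at most $(f+1)m$ oracle calls, and returns a $6\eps$-coreset.
\end{theorem}

A sample of size $\msc(\eps)+\alpha fT/\eps$, rounded up, meets the hypothesis
with constant probability, so Theorem~\ref{thm:intro} follows.

\begin{algorithm}[H]
\caption{\textsc{Peel}$(\tOmega,\tau)$}
\label{alg:dec}
\begin{algorithmic}[1]
\STATE $Q\gets\tOmega$
\WHILE{some $x\in Q$ has $\tsigma_Q(x)>\tau$}
  \STATE delete any such $x$ from $Q$
\ENDWHILE
\STATE \textbf{return} $Q$
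\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:peeling}
Let $G\subseteq\tOmega$ satisfy $|\tOmega\setminus G|\le f$ and
$\sigma_G(g)\le\tau$ for all $g\in G$. Then the output $Q$ of
Algorithm~\ref{alg:dec} contains $G$, and for every $S$,
\[
  \cost(Q,S)\le\cost(G,S)+\alpha f\tau\,\cost(Q,S).
\]
\end{lemma}

\begin{proof}
While $Q\supseteq G$, we have $\cost(Q,\cdot)\ge\cost(G,\cdot)$ and hence
$\tsigma_Q(g)\le\sigma_Q(g)\le\sigma_G(g)\le\tau$ for all $g\in G$. So no entry
of $G$ is ever deleted. When the loop stops, each of the at most $f$ entries of
$Q\setminus G$ has sensitivity at most $\alpha\tau$ in $Q$, and so costs at most
$\alpha\tau\,\cost(Q,S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x\in\Omega$ is a draw of the point $p$, then for every $S$,
\begin{equation}
\label{eq:share}
  \cost(x,S)=\frac{T}{m}\cdot\frac{\ell_p(S)}{s(p)}
  \le\frac{T}{m}\,\cost(P,S)\le\frac{\eps}{\alpha f}\,\cost(P,S).
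\end{equation}
The set $G$ of intact entries is $\Omega$ with at most $f$ entries removed, so
\begin{equation}
\label{eq:intact}
  \cost(G,S)\ge(1-2\eps)\,\cost(P,S)\ge\tfrac12\cost(P,S).
\end{equation}
By \eqref{eq:share} and \eqref{eq:intact}, $\sigma_G(g)\le2\eps/(\alpha f)=\tau$
for all $g\in G$. Lemma~\ref{lem:peeling} applies with $\alpha f\tau=2\eps$, and
gives $Q\supseteq G$ and
\[
  (1-2\eps)\,\cost(P,S)\le\cost(Q,S)\le\frac{\cost(G,S)}{1-2\eps}
  \le\frac{1+\eps}{1-2\eps}\,\cost(P,S).
\]
The last factor is $1+3\eps/(1-2\eps)\le1+6\eps$. Since only corrupted entries
are deleted, the loop condition is tested at most $f+1$ times, with at most $m$
oracle calls each.
\end{proof}

\begin{remark}[Other forms of the theorem]
The scores $s(p)$ were arbitrary upper bounds, so sampling by proxy scores is
already covered. Theorem~1.1 of \cite{PSS26} is an asymptotic version, with size
$m+O(fT/\eps)$ and error $O(\eps)$, stated for all $\eps<1/2$.
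Appendix~\ref{app:splitting} derives it from Lemma~\ref{lem:peeling} on that
whole range.
\end{remark}

\begin{thebibliography}{9}

\bibitem[Batagelj and Zaver\v{s}nik(2002)]{BZ02}
V.~Batagelj and M.~Zaver\v{s}nik.
\newblock Generalized cores.
\newblock arXiv:cs/0202039, 2002.

\bibitem[Brown et~al.(2023)Brown, Hopkins, and Smith]{BHS23}
G.~Brown, S.~B. Hopkins, and A.~Smith.
\newblock Fast, sample-efficient, affine-invariant private mean and covariance
  estimation for subgaussian distributions.
\newblock In \emph{COLT}, 2023. arXiv:2301.12250.

\bibitem[Dunagan and Vempala(2004)]{DV04}
J.~Dunagan and S.~Vempala.
\newblock Optimal outlier removal in high-dimensional spaces.
\newblock \emph{Journal of Computer and System Sciences}, 68(2):335--373, 2004.

\bibitem[Feldman and Langberg(2011)]{FL11}
D.~Feldman and M.~Langberg.
\newblock A unified framework for approximating and clustering data.
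\newblock In \emph{STOC}, 2011.

\bibitem[Langberg and Schulman(2010)]{LS10}
M.~Langberg and L.~J. Schulman.
\newblock Universal $\eps$-approximators for integrals.
\newblock In \emph{SODA}, 2010.

\bibitem[Prabhu et~al.(2026)Prabhu, Schwiegelshohn, and Shyam]{PSS26}
M.~Prabhu, C.~Schwiegelshohn, and S.~Shyam.
\newblock Fault tolerant coresets.
\newblock arXiv:2611.17574, 2026.

\bibitem[Seidman(1983)]{Seidman83}
S.~B. Seidman.
\newblock Network structure and minimum degree.
\newblock \emph{Social Networks}, 5(3):269--287, 1983.

\bibitem[Woodruff and Yasuda(2023)]{WY23}
D.~P. Woodruff and T.~Yasuda.
\newblock Sharper bounds for $\ell_p$ sensitivity sampling.
\newblock In \emph{ICML}, 2023. arXiv:2306.00732.

\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:framework}}

The proof of Theorem~\ref{thm:intro} does not use this appendix.

\subsection{The Full Range of $\eps$, and Arbitrary Coresets}
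\label{app:splitting}

The small shares in \eqref{eq:share} can also be produced by splitting the
entries of a given coreset, with no further sampling.

\begin{theorem}
\label{thm:splitting}
Let $\eps\in(0,1/2)$ and $f\ge1$. Let $\Omega_0$ be an $\eps$-coreset, and let
$s_x>0$ satisfy $\cost(x,S)\le s_x\cost(P,S)$ for all $x\in\Omega_0$ and all
$S$. Then there is an $\eps$-coreset $\Omega$ with
\[
  |\Omega|\le|\Omega_0|+\frac{4\alpha f}{\eps}\sum_{x\in\Omega_0}s_x
\]
such that, on any $f$-fault corruption of $\Omega$, Algorithm~\ref{alg:dec} with
$\tau=\eps/(\alpha f)$ returns a set $Q$ with
\[
  (1-\tfrac54\eps)\,\cost(P,S)\le\cost(Q,S)\le(1+4\eps)\,\cost(P,S)
  \qquad\text{for all }S.
\]
\end{theorem}

\begin{proof}
Replace each $x$ by $\lceil4s_x/\tau\rceil$ copies that share its weight
equally. This preserves all costs and gives the size bound. Each new entry costs
at most $\frac\tau4\cost(P,S)$. The set $G$ of intact entries therefore has
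$\cost(G,S)\ge(1-\frac54\eps)\cost(P,S)\ge\frac14\cost(P,S)$, and so
$\sigma_G(g)\le\tau$ for all $g\in G$. Lemma~\ref{lem:peeling} gives
$Q\supseteq G$ and $\cost(Q,S)\le\frac{1+\eps}{1-\eps}\cost(P,S)$. The last
factor is at most $1+4\eps$.
\end{proof}

If $\Omega_0$ is a sensitivity sample of size $m$, the first inequality of
\eqref{eq:share} allows $s_x=T/m$. Existence needs no efficient oracle, so we
may take $\alpha=1$. This gives an $f$-fault-tolerant $O(\eps)$-coreset of size
at most $m+4fT/\eps$, which is Theorem~1.1 of \cite{PSS26}. For any other
coreset, one may discard the entries of sensitivity zero and take
$s_x=(1+\eps)\sigma_{\Omega_0}(x)$.

\subsection{The Greedy Decoder}
\label{app:greedy}

The decoder of \cite{PSS26} deletes an entry of largest estimated sensitivity
$f$ times, recomputing the estimates after each deletion. Their Theorem~A.1 is
stated for this particular rule, and we recover it as well.

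\begin{theorem}
Under the hypotheses of Theorem~\ref{thm:main}, the greedy decoder returns a
$6\eps$-coreset.
\end{theorem}

\begin{proof}
Deleting greedily until no estimate exceeds $\tau=2\eps/(\alpha f)$ is one way
to run Algorithm~\ref{alg:dec}. By Theorem~\ref{thm:main}, this run stops after
at most $f$ deletions, at a $6\eps$-coreset. The greedy output is a subset of
that coreset, so it costs at most $(1+6\eps)\cost(P,S)$. It also contains all
but at most $2f$ entries of $\Omega$, so by \eqref{eq:share} it costs at least
$(1-3\eps)\cost(P,S)$.
\end{proof}

\end{document}
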